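\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

\title{\bf A tight bound in the structure theorem for $K_{2,n}$-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding proved that every internally 3-connected graph with no $K_{2,n}$-minor arises from a graph of bounded size by adding fans and strips, and he deduced a structure theorem for 2-connected graphs. We prove that the best bound in these theorems is $\Theta(n^2)$. As a corollary, a $K_{2,n}$-minor-free graph that is 5-connected, or 3-connected with minimum degree at least six, has $O(n^2)$ vertices. The previous bound was doubly exponential.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph is {\it $K_{2,n}$-free} if it has no $K_{2,n}$-minor, and $\mathcal D_n$ is the class of 2-connected $K_{2,n}$-free graphs. Ding \cite{D} described how the members of $\mathcal D_n$ are built. We first recall the ingredients of his description.

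A graph is {\it type-I} if it has a Hamiltonian cycle $C$ with two properties: no chord crosses two other chords, and any two crossing chords form a 4-cycle with two edges of $C$. These graphs form the class $\mathcal P$. Suppose that $ab,cd$ are distinct edges of such a cycle and that every chord joins the two paths of $C-\{ab,cd\}$. If $a=d$, the graph is a {\it fan} with {\it corners} $a,b,c$ and {\it center} $a$. If $a,b,c,d$ are distinct, we may delete either, both or neither of $ab,cd$; the result is a {\it strip} with {\it corners} $a,b,c,d$ if its minimum degree is at least two.

A fan or strip is {\it added} to a graph by identifying its corners with distinct vertices of that graph. The class $\mathcal A_m$ consists of the graphs obtained by adding disjoint fans and strips to a {\it base} graph on at most $m$ vertices, where two corners may be identified with the same vertex only if one is the center of a fan and the other is the center of a fan or a corner of a strip.

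For $i=1,2$, let $z_i$ be a vertex of degree two in a graph $G_i$. A {\it $2$-sum} of $G_1$ and $G_2$ is formed by deleting $z_1,z_2$, identifying the two neighbors of $z_1$ with the two neighbors of $z_2$, and simplifying. For a class $\mathcal G$, put $\mathcal G^1=\mathcal G$. A member of $\mathcal G^{k+1}$ is formed from a member of $\mathcal G^k$ by 2-summing members of $\mathcal G$ onto it at any number of pairwise nonadjacent vertices of degree two. The main theorem of \cite{D} can be stated as follows.

\begin{theorem}[Ding]\label{thm:ding}
For every $n$ there is an $m$ with $\mathcal D_n\subseteq(\mathcal P\cup\mathcal A_m)^m$. Conversely, for every $m$ there is an $n$ such that all graphs in $(\mathcal P\cup\mathcal A_m)^m$ are $K_{2,n}$-free.
\end{theorem}

The proof in \cite{D} uses Ramsey's theorem and several further exponential steps, and to our knowledge no polynomial bound on $m$ was known. Our main result determines the least possible $m$ up to a constant factor.

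\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following hold for all positive integers $n$.\\
\indent{\rm(1)} $\mathcal D_n\subseteq(\mathcal P\cup\mathcal A_{Cn^2})^n$.\\
\indent{\rm(2)} If $\mathcal D_n\subseteq(\mathcal P\cup\mathcal A_m)^k$ for some $k$, then $m\ge5\lfloor n/70\rfloor^2$.
\end{theorem}

A graph is {\it internally $3$-connected} if it arises from a 3-connected graph by subdividing some edges once each. For these graphs no 2-sums are needed: Theorem \ref{thm:i3c} puts the $K_{2,n}$-free ones in $\mathcal A_{Cn^2}$. The examples for (2) are 3-connected and planar. They are a small variation on the windmills that Fiorini, Kober, Seweryn, Shantanam and Yuditsky \cite{F} constructed for a problem on face covers.

Ding observed that a $K_{2,n}$-free graph has bounded size if it is 5-connected, or 3-connected with minimum degree at least six. Bousquet, Pierron and Wesolek \cite{BPW} extended this to 3-connected graphs of minimum degree at least five that have no twins of degree five, where {\it twins} are two vertices with the same closed neighborhood. Their proof gives the bound $(7n)^{2(n^3/2+1)^n}$. We obtain the following.

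\begin{corollary}\label{cor:five}
A $3$-connected $K_{2,n}$-free graph with minimum degree at least five and no twins of degree five has $O(n^2)$ vertices. In particular, every $5$-connected graph on $N$ vertices has a $K_{2,n}$-minor with $n=\Omega(\sqrt N)$.
\end{corollary}

In Section 2 we prove two quadratic inequalities for graphs with two terminals. In Section 3 we use them to bound the number of disjoint pieces that can be cut off by three vertices. Section 4 shows that, with $O(n^2)$ exceptions, the parts between nested 3-cuts consist of fans and strips. In Section 5 we show that almost all of an internally 3-connected $K_{2,n}$-free graph lies in such parts once $O(n^2)$ vertices are removed. Section 6 finishes the proof.

We end with some terminology. All implied constants are absolute. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. A path is often identified with its vertex set. A {\it model} is a pair $(A,B)$ of disjoint nonempty vertex sets, each inducing a connected subgraph, and its {\it value} is $|N(A)\cap N(B)|$. It is a {\it split} if $A\cup B$ contains every vertex. A model in a minor of $G$ lifts to a model in $G$ of at least the same value. (Take the unions of the branch sets. In the branch set of each common neighbor, choose a path from a neighbor of $A$ to a neighbor of $B$, and add all but its last vertex to $A$.) In particular, $G$ is $K_{2,n}$-free if and only if all its models have value less than $n$.

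\section{Decomposing two-terminal graphs}

The main results of this section are Lemmas \ref{lem:tri} and \ref{lem:pairs}. Both are proved by contracting a nonseparating path and exchanging the two terminals. The path comes from a well-known argument of Tutte \cite{T}; see also \cite[Lemma 3.4]{D}.

\begin{lemma}\label{lem:path}
Let $s,v,t$ be vertices of $H$ such that $H-t$ has an $sv$-path. Suppose $|N(X)|\ge3$ for every nonempty $X\subseteq V(H)-\{s,v,t\}$ with $t\notin N(X)$. Then $H-t$ has an induced $sv$-path $P$ such that $H-P$ is connected.
\end{lemma}

\noindent{\it Proof}. This is immediate if $s=v$. Otherwise choose an induced $sv$-path $P$ in $H-t$ so that the component $C$ of $H-P$ containing $t$ is largest. Call a vertex of $P$ {\it fixed} if it is an end of $P$ or has a neighbor in $C$. No other component has neighbors on both sides of a fixed vertex, since rerouting $P$ through that component would enlarge $C$. Hence, if there is another component, its neighbors lie in a subpath $Q$ between consecutive fixed vertices. Let $X$ consist of the interior of $Q$ and all components other than $C$ whose neighbors lie in $Q$. Then $N(X)$ contains only ends of $Q$, a contradiction. \qed

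A {\it network} $(H,s,t)$ is a graph with two distinct vertices $s,t$ such that every nonempty set $X\subseteq V(H)-\{s,t\}$ has either at least three neighbors, or exactly two neighbors one of which is $t$. Note that $H-s$ and $H-t$ are connected.

For $x\ne s,t$, let $V_x$ be the set of vertices $u$ of $H-t$ such that every $su$-path of $H-t$ contains $x$. Put $D_x=V_x-\{x\}$ and $H_x=H[V_x\cup\{t\}]$. Each component of $H[D_x]$ has neighborhood $\{x,t\}$, and $(H_x,x,t)$ is a network. Any two sets $V_x$ are nested or disjoint. Let $U$ consist of those $x$ for which $V_x$ is maximal, and put $K=U\cup\{s\}$. Obtain $H_0$ by contracting $V_x$ to $x$ for every $x\in U$. Then $H_0-t=H[K]$. The neighborhood in $H_0$ of a nonempty set $X\subseteq U$ equals that of $\bigcup_{x\in X}V_x$ in $H$. By the definition of $U$, it has size at least three or equals $\{s,t\}$.

An induced path $P$ of $H[K]$ starting at $s$ is {\it good} if $H_0-P$ is connected. By Lemma \ref{lem:path}, each vertex of $K$ is the last vertex of a good path. Every vertex of $P-s$ has a neighbor in $H_0-P$. This has two consequences.

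(a) Initial segments of good paths are good. So for any two vertices of $K$, some good path ends at one of them and avoids the other.

(b) Let $P$ be good, let $s\in W\subseteq P$, and obtain $H_0/W$ by identifying all vertices of $W$ with $s$. Then $(H_0/W,t,s)$ is a network. Indeed, let $X\subseteq K-W$ be nonempty. If $X$ has no neighbor in $W$, it has at least three neighbors. Otherwise it is adjacent to $s$ and, as $H_0-W$ is connected, to another vertex.

A {\it weighting} of a graph consists of edge weights $w(e)\ge0$ and a list of triangles $T$, possibly with repetitions, each with two numbers $a(T),b(T)\ge0$, such that
\[
\sum_{T\ni e}a(T)\le w(e)\ \text{ for every } e,\qquad b(T)\le\max_{e\in T}w(e)\ \text{ for every } T.
\]
Its {\it mass} is $\sum_Ta(T)b(T)$. The {\it weight} of a split $(A,B)$ is the total weight of the edges between $A$ and $B$.

\begin{lemma}\label{lem:tri}
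Let a network $(H,s,t)$ have a weighting of mass $\mu$ in which no listed triangle contains $t$. Let $\beta$ be the largest weight of a split separating $s$ from $t$. Then $\mu\le3\beta^2$.
\end{lemma}

\noindent{\it Proof}. We also prove that

($*$) {\it if the largest edge weight $L$ is attained by an edge $ty$, then $\mu\le3\beta^2-\beta L$.}

\noindent We use induction on the number of vertices plus the number of edges of positive weight. At each size we first prove ($*$) for all networks. We may assume $U\ne\emptyset$.

For $x\in U$, let $\mu_x,\beta_x$ be the parameters of $H_x$ with the inherited weighting, and put $g=\max\beta_x$. Splits of the $H_x$ can be combined by putting $K$ on the side of $s$. So $\sum\beta_x\le\beta$ and $\sum\beta_x^2\le g\beta$.

Let $P$ be a good path with last vertex $v$, and let $H'=H_0/P$. Give the edges of $H'$ at $t$ weight zero, and give every other edge the total weight of the corresponding edges of $H[K]$. Keep the listed triangles contained in $K-P$. Let $\mu',\beta'$ be the parameters of $(H',t,s)$. Splits of $H'$ lift to $H$, so $\beta'\le\beta$. If $v\ne s$, we may change the lifted split on $D_v$ to agree with an optimal split of $H_v$, so $\beta'\le\beta-\beta_v$.

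Each listed triangle lies in $H[K]$ or in some $H_x$ with $x\in U$. One that lies in $H[K]$ and meets $P$ has two edges between $P$ and $K-P$. All edges between these sets have total weight at most $\beta'$, since $H'-s$ is connected. Thus, if $L_0$ is the largest weight in $H[K]$,
\begin{equation}\label{eq:tri}
\mu\le\sum_{x\in U}\mu_x+\mu'+L_0\beta'/2.
\end{equation}

We prove ($*$). If $y=s$, changing the weight of $ty$ to zero gives $\mu\le3(\beta-L)^2\le3\beta^2-\beta L$. Otherwise $y\in V_j$ for some $j\in U$, and $L\le\beta_j\le g$. Choose $v$ with $\beta_v=g$. Applying ($*$) to $H_j$ and the lemma to the other terms of (\ref{eq:tri}), we get
\[
\mu\le3g\beta-\beta_jL+3(\beta-g)^2+L(\beta-g)/2\le3\beta^2-2g(\beta-g)-\beta_jL.
\]
If $j=v$, then $2g(\beta-g)+\beta_jL\ge L(\beta-g)+gL=\beta L$. If $j\ne v$, then $g$ and $\beta-g$ are both at least $L$, so $2g(\beta-g)\ge\beta L$. This proves ($*$).

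Now consider the general case. If $g\ge L_0/6$, the same choice of $v$ gives
\[
\mu\le3\beta^2-3g(\beta-g)+L_0(\beta-g)/2\le3\beta^2.
\]
If $g<L_0/6$, use (a) to choose $P$ containing exactly one end of an edge of $H[K]$ of weight $L_0$. The largest weight in $H'$ is then at least $L_0$ and is attained at $s$. By ($*$) and $L_0\le\beta'\le\beta$, we have $\mu'\le3\beta'^2-\beta'L_0\le3\beta^2-\beta L_0$. So (\ref{eq:tri}) gives $\mu\le3g\beta+3\beta^2-\beta L_0/2\le3\beta^2$. \qed

For a list $F$ of pairs of distinct vertices of $H$, let $H\circ F$ be obtained by adding, for each pair, a new vertex adjacent to its two members.

\begin{lemma}\label{lem:pairs}
Let $(H,s,t)$ be a network, and let $F$ be a list of pairs such that the pairs avoiding $t$ are distinct and are not edges of $H$. Let $\beta$ be the largest value of a model $(A,B)$ in $H\circ F$ with $s\in A$ and $t\in B$. Then $|F|\le17\beta^2$.
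\end{lemma}

\noindent{\it Proof}. A split of $H$ that separates $s$ from $t$ separates at most $\beta$ pairs. In particular, at most $\beta$ pairs contain $t$. Let $\mu$ be the number of other pairs. We prove that

($*$) {\it $\mu\le16\beta^2$, and $\mu\le16\beta^2-4\beta$ if some pair contains $t$.}

\noindent We use induction on $|V(H)|+|F|$, proving the second assertion first at each size. Let $\mu_x,\beta_x$ be the parameters of $H_x$ with the pairs that it contains.

Let $uu'$ be a pair avoiding $t$ and $D_x$, where $x\ne s,t$. We claim that $\beta\ge\beta_x+1$. By Lemma \ref{lem:path}, $H-t$ has an induced $sx$-path $P$ with $H-P$ connected. It avoids $D_x$, and $H-P-D_x$ is connected. If $u,u'\in P$, reroute $P$ through the new vertex of this pair. The first skipped vertex is adjacent both to the new path and to $H-P-D_x$. Otherwise, note that in $H/P$ every nonempty set avoiding $s,t$ has at least two neighbors. By Menger's theorem, $H/P$ has two disjoint paths from $\{u,u'\}$ to $\{s,t\}$, and the new vertex of the pair is adjacent to both. In either case we obtain a model of positive value with $s,x\in A$ and $t\in B$ that avoids $D_x$. Combining it with an optimal model for $H_x$ proves the claim. The same argument with $P=\{s\}$ shows that $\beta=0$ implies $\mu=0$. So assume $\beta\ge1$.

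Suppose $\beta_x=\beta$ for some $x$, and choose $V_x$ minimal. Every pair containing $t$ lies in $H_x$, since otherwise putting $V(H)-V(H_x)$ on the side of $x$ gives a model of value $\beta+1$. By the claim, the split with one side $D_x\cup\{t\}$ separates every pair not in $H_x$. Hence $\mu\le\mu_x+\beta$. Passing to $H_x$, we see that it suffices to prove the following: {\it if $\beta_x<\beta$ for all $x$, then both bounds in $(*)$ hold with an additional $\beta$ subtracted.}

Put $g=\max_{x\in U}\beta_x<\beta$. As before, $\sum_{x\in U}\beta_x\le\beta$. Consider a pair avoiding $t$ that lies neither in $K$ nor in any $V_x$ with $x\in U$. It has exactly one member in some $D_x$ with $x\in U$. Let $B$ consist of $t$ and the union of a uniformly random subfamily of $\{D_x:x\in U\}$. Then $(V(H)-B,B)$ is a split that separates the pair with probability $1/2$. So there are at most $2\beta$ such pairs.

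Let $P$ be a good path with last vertex $v$. Regarding the pairs as extra edges, take a shortest $sv$-path that uses only vertices of $P$ and visits them in their order on $P$. Let $W$ be its vertex set. Each pair contained in $W$ is an edge of this path, and skips at least one vertex of $P$. The first vertices skipped by these pairs are distinct, and each is adjacent to $W$ and to the connected graph $H-P$. Hence at most $\beta$ pairs lie in $W$. The other pairs in $K$ give a list for the network $(H_0/W,t,s)$ that satisfies the hypothesis of the lemma. Let $\mu',\beta'$ be its parameters. Then
\begin{equation}\label{eq:pairs}
\mu\le3\beta+\sum_{x\in U}\mu_x+\mu'.
\end{equation}
The new vertices of the pairs in $W$ make $W$ connected, so models lift and $\beta'\le\beta$. If $v\ne s$, the lifted model does not need $D_v$, so $\beta'\le\beta-\beta_v$.

If $\{s,t\}\in F$, deleting this pair gives $\mu\le16(\beta-1)^2\le16\beta^2-5\beta$. If $g\ge1$, choose $v$ with $\beta_v=g$. Since $g(\beta-g)\ge\beta/2$, we get
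\[
\mu\le3\beta+16g\beta+16(\beta-g)^2=16\beta^2+3\beta-16g(\beta-g)\le16\beta^2-5\beta.
\]
One of these two cases occurs whenever a pair contains $t$. It remains to prove $\mu\le16\beta^2-\beta$ when $g=0$. Here all $\mu_x$ are zero. If no pair lies in $K$, then $\mu\le2\beta$. Otherwise choose $P$ to end at one member of such a pair and avoid the other. The new list has a pair containing $s$, so $\mu'\le16\beta'^2-4\beta'\le16\beta^2-4\beta$. Now (\ref{eq:pairs}) completes the proof. \qed

\section{A few lemmas on 3-cuts}

From now on each edge of a graph $H$ is declared {\it long} or {\it short}, and $H^*$ is obtained by subdividing every long edge once. A {\it rooted graph} $(H,R)$ is a graph with a set $R$ of three vertices such that $|N(X)|\ge3$ for every nonempty $X\subseteq V(H)-R$. Such a set $X$ is {\it tight} if $|N(X)|=3$. It need not be connected, but each of its components has neighborhood $N(X)$. Since $|N(\cdot)|$ is submodular, the union and intersection of two intersecting tight sets are tight.

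For a tight set $X$, let $H\langle X\rangle$ be the subgraph formed by the edges meeting $X$. It is a rooted graph with roots $N(X)$. For each $y\in N(X)$, consider the largest value of a model $(A,B)$ in $H\langle X\rangle^*$ with $y\in B$ and $N(X)-\{y\}\subseteq A$. Let $\theta(X)$ be the smallest of these three numbers and $\omega(X)$ their median. We call $X$ {\it rich} if $\theta(X)\ge1$. A {\it rim} is a path whose vertices all have degree three and are joined by short edges to a common vertex.

\begin{lemma}\label{lem:rim}
A tight set that is not rich is a rim.
\end{lemma}

\noindent{\it Proof}. Let $N(X)=\{x,y,z\}$, where $y$ gives value zero. By Lemma \ref{lem:path}, $H\langle X\rangle-y$ has an induced $xz$-path $P$ such that $H\langle X\rangle-P$ is connected. If $X-P\ne\emptyset$, then some $u\in X-P$ is adjacent to $P$. Deleting $u$ from a $yu$-path that avoids $P$ then gives, with $P$, a model of positive value. So $X$ is the interior of $P$, and all its vertices are adjacent to $y$. These edges are short, since otherwise $P$ and $y$ give a model of positive value. \qed

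\begin{lemma}\label{lem:rooted}
Let a rooted graph $(H,\{x,y,z\})$ have a weighting with all $b(T)\le k$. If every split $(A,B)$ with $x,z\in A$ and $y\in B$ has weight at most $k$, then the mass is at most $4k^2$.
\end{lemma}

\noindent{\it Proof}. We may assume that $H$ has a triangle, and then $H-y$ has an $xz$-path. By Lemma \ref{lem:path}, it has an induced one, $P$, with $H-P$ connected. Each triangle meeting $P$ has two edges leaving $P$, so these triangles have mass at most $k^2/2$. Contract $P$ to $x$, adding the weights of parallel edges. As in (b), $(H/P,y,x)$ is a network. By Lemma \ref{lem:tri}, the other triangles have mass at most $3k^2$. \qed

\begin{lemma}\label{lem:gadget}
Let $X_1,\dots,X_r$ be disjoint tight sets of a rooted graph $(H,R)$.\\
\indent{\rm(1)} If $H^*$ is $K_{2,n}$-free, then $\sum\theta(X_i)\omega(X_i)\le64n^2$.\\
\indent{\rm(2)} If all $X_i$ are rich and lie in a rich set $X$, then $r\le64\theta(X)^2$.
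\end{lemma}

\noindent{\it Proof}. Let $R=\{x,y,z\}$, and suppose that all models $(A,B)$ of $H^*$ with $x,z\in A$ and $y\in B$ have value at most $k$. Let $0\le\theta_i\le\omega_i\le k$, where $\theta_i\le\theta(X_i)$ and $\omega_i\le\omega(X_i)$. We show that $\sum\theta_i\omega_i\le64k^2$. This gives (1) with $k=n$. Applied to $H\langle X\rangle$ with $k=\theta(X)$ and $\theta_i=\omega_i=1$, it gives (2).

Each $X_i$ is adjacent to at most three of the others. So we may keep a pairwise nonadjacent subfamily that carries at least a quarter of the sum. Obtain $H'$ by deleting each kept $X_i$ and making $N(X_i)$ a triangle $T_i$. Then $(H',R)$ is a rooted graph, since the neighborhood of a set $Y$ in $H'$ is the neighborhood in $H$ of the union of $Y$ with the kept sets adjacent to it.

Let $y_i\in N(X_i)$ attain $\theta(X_i)$. Starting with zero weights, add $\theta_i/2$ to the two edges of $T_i$ at $y_i$ and $\omega_i/2$ to the third edge. Put $a(T_i)=\theta_i/2$ and $b(T_i)=\omega_i/2$. Consider a split of $H'$. If it separates $y_i$ from the rest of $T_i$, then $T_i$ contributes $\theta_i$ to its weight. If it divides $T_i$ in another way, then $T_i$ contributes at most $\omega_i$. In both cases $H\langle X_i\rangle^*$ has a model of at least this value that divides $N(X_i)$ in the same way. If $T_i$ lies on one side, add $X_i$ to that side. Thus the split extends to a model of $H^*$ whose value is at least the weight of the split. By Lemma \ref{lem:rooted}, the sum of $\theta_i\omega_i/4$ over the kept sets is at most $4k^2$. \qed

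\begin{lemma}\label{lem:cubic}
Let $(H,R)$ be a rooted graph with $H[R]$ connected. Suppose that adding $k$ new vertices, each adjacent to three vertices of $H$, gives a $K_{2,n}$-free graph. Then $k\le33n^2$.
\end{lemma}

\noindent{\it Proof}. Consider the new vertices in turn. To each one assign, if possible, a nonadjacent pair of its neighbors that has not yet been assigned. Let $F$ be the set of assigned pairs. If $s,t$ are the ends of a spanning path of $H[R]$, then $(H,s,t)$ is a network. So $|F|\le17n^2$ by Lemma \ref{lem:pairs}.

Add the pairs of $F$ to $H$ as edges. The neighbors of each remaining new vertex now form a triangle. List it with $a=b=1/2$, and give each edge half the number of listed triangles containing it as its weight. A split extends to a model of the given graph by using the assigned vertices in place of $F$, and the value of this model is at least the weight of the split. By Lemma \ref{lem:rooted}, at most $16n^2$ triangles are listed. \qed

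\section{Finding fans and strips between 3-cuts}

It is convenient to treat fans and strips together. A nonempty vertex set $I$ is a {\it band} if there are disjoint induced paths $P=x_0\dots x_p$ and $Q=y_0\dots y_q$ with $p,q\ne1$, called {\it rails}, such that

(B1) $I$ is the set of interior vertices of $P$ and $Q$;\\
\indent(B2) every edge meeting $I$ is a rail edge or a short edge between $P$ and $Q$, called a {\it rung};\\
\indent(B3) if rungs $x_ay_b$ and $x_{a'}y_{b'}$ {\it cross}, meaning that $a<a'$ and $b>b'$, then $x_ax_{a'}$ and $y_{b'}y_b$ are short rail edges.

\noindent One of the rails may be a single vertex.

A {\it window} of a rooted graph $(H,R)$ is a pair $(X,X')$ of tight sets with $X'\subsetneq X$. Its {\it graph} is $J=H[(X\cup N(X))-X']$ and its {\it interior} is $I=X-X'-N(X')$. A {\it linkage} consists of three disjoint paths of $J$ from $N(X)$ to $N(X')$, some of which may be single vertices. One exists by Menger's theorem, since otherwise some set between $X'$ and $X$ would have at most two neighbors. A {\it link} between two paths of a linkage is either a long edge between them that meets $I$, or a path between them whose interior is nonempty, lies in $I$, and avoids both. A link may meet the third path. The window is {\it productive} if some linkage has a link.

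We show that unproductive windows consist of bands, and that there are few productive ones. The rerouting in the next proof follows the treatment of nested cuts in \cite[Lemma 3.1]{BPW}.

\begin{lemma}\label{lem:window}
The interior of an unproductive window consists of at most six disjoint, pairwise nonadjacent bands and at most six other vertices.
\end{lemma}

\noindent{\it Proof}. Take a linkage $P_1,P_2,P_3$. Apply Lemma \ref{lem:path} to each path in turn, with the other two identified to a single vertex $t$. We may thus assume that each $P_i$ is induced and that every component of $J-P_i$ contains an end of another path. (This property of $P_i$ survives when the other paths are rerouted.) A component of $J-(P_1\cup P_2\cup P_3)$ would then be adjacent to two paths and give a link. So the paths span $J$.

Each interior vertex of $P_i$ has a neighbor on another path, and the joining edge is short. If the interior of $P_i$ were adjacent to both other paths, it would give a link between them. So a nonempty interior is adjacent to exactly one other path, the {\it partner} of $P_i$.

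Write $P_i=x_0\dots x_p$ and $P_j=y_0\dots y_q$, starting in $N(X)$. Suppose that $x_ay_b$ and $x_{a'}y_{b'}$ are edges with $a<a'$ and $b>b'$. Replacing $P_i,P_j$ by $x_0\dots x_ay_b\dots y_q$ and $y_0\dots y_{b'}x_{a'}\dots x_p$ gives another linkage. If $p\ge2$, then $x_a\dots x_{a'}$ is a link for it unless it is a single short edge. The same holds for $y_{b'}\dots y_b$ if $q\ge2$.

Consequently, if $P_i$ and $P_j$ are partners of each other, their interiors form a band. Suppose that $P_j$ is the partner of $P_i$, but not conversely. Then the interior of $P_i$ has no neighbors off $P_i$ other than $y_0,y_q$. If it has only one such neighbor, it is a band. Otherwise let $x_a$ be its first vertex adjacent to $y_q$. No vertex after $x_{a+1}$ is adjacent to $y_0$, so deleting $x_a,x_{a+1}$ leaves at most two bands. Finally, the interiors of two paths are adjacent only if they are partners of each other. \qed

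\begin{lemma}\label{lem:chain}
Let $X$ be rich, and let $(X_i,X_i')$, $1\le i\le m$, be productive windows with $X_1\subseteq X$ and $X_{i+1}\subseteq X_i'$ for $i<m$. Then $\omega(X)\ge m/6$.
\end{lemma}

\noindent{\it Proof}. Choose a linkage with a link in each window, and any linkage in each of the gaps $(X,X_1)$ and $(X_i',X_{i+1})$ whose two sets differ. Together they form three disjoint paths $P_1,P_2,P_3$ from $N(X)$ to $N(X_m')$. The interior of each window avoids the graphs of the other windows and gaps. So we may assume that at least $m/3$ links join $P_1$ and $P_2$, and in $H\langle X\rangle^*$ these links have disjoint nonempty interiors avoiding both paths.

Follow $P_3$ from $N(X)$ until it first meets one of these links, and add the interior of that link. If it meets none, take $P_3$ together with a component of $X_m'$. The resulting connected set is disjoint from $P_1\cup P_2$, is adjacent to both paths, and meets at most one link. Adding it to $P_1$ or to $P_2$ shows that two of the three numbers defining $\omega(X)$ are at least $m/3-1$. Since also $\omega(X)\ge1$, the result follows. \qed

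Two windows $(X_1,X_1')$ and $(X_2,X_2')$ are {\it separate} if $X_1\cap X_2=\emptyset$, or $X_2\subseteq X_1'$, or $X_1\subseteq X_2'$.

\begin{lemma}\label{lem:count}
If $H^*$ is $K_{2,n}$-free, then every family of pairwise separate productive windows $(X,X')$ with $X$ rich has size $O(n^2)$.
\end{lemma}

\noindent{\it Proof}. Call $X$ the {\it top} of $(X,X')$. The tops are distinct, and any two are nested or disjoint. Give a top {\it rank} $j$ if the number of minimal tops contained in it is at least $2^j$ and less than $2^{j+1}$. Let $Y_1,\dots,Y_r$ be the maximal tops of rank $j$. They are disjoint, and $\theta(Y_i)\ge2^{j/2}/8$ by Lemma \ref{lem:gadget}(2). Suppose that $Y_i$ contains $m_i$ tops of rank $j$. No two of these are disjoint, so $\omega(Y_i)\ge m_i/6$ by Lemma \ref{lem:chain}. Now Lemma \ref{lem:gadget}(1) gives $\sum m_i=O(2^{-j/2}n^2)$. Summing over $j$ proves the lemma. \qed

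\section{Internally 3-connected graphs}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:i3c}
There is a constant $C$ such that every internally $3$-connected $K_{2,n}$-free graph belongs to $\mathcal A_{Cn^2}$.
\end{theorem}

Throughout the section, $G$ is a 3-connected graph such that $G^*$ is $K_{2,n}$-free. A {\it band system} is a family of disjoint, pairwise nonadjacent bands. Its {\it cost} is the number of bands plus the number of vertices in no band. We call $G$ {\it sparse} if it has an orientation with all outdegrees at most 14. We first find a band system of small cost under two extra hypotheses, and then remove them.

\begin{lemma}\label{lem:core}
If $G$ is sparse and has no rim on $12$ vertices, then $G$ has a band system of cost $O(n^2)$.
\end{lemma}

\noindent{\it Proof}. Let $R$ be the vertex set of a path of length two in $G$. Consider rooted graphs $(H,R)$, sets $M$ with $R\subseteq M\subseteq V(H)\subseteq V(G)$, and integers $k$ such that

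(1) $H$ is obtained from $G[V(H)]$ by adding short edges with both ends in $M$, and $M$ contains every vertex of $H$ that is adjacent in $G$ to a vertex outside $H$;\\
\indent(2) $G^*$ has a minor obtained from $H^*$ by adding $k$ vertices, each adjacent to three vertices of $M$;\\
\indent(3) $|M|+|V(G)-V(H)|\le3+800k$.

\noindent One example is $H=G$, $M=R$, $k=0$. By Lemma \ref{lem:cubic}, we always have $k\le33n^2$. Choose $H,M$ with $k$ maximum. Call a tight set of $H$ {\it large} if it meets $M$ or has at least 12 vertices.

\noindent(i) {\it Every vertex $z\in V(H)-M$ of degree at most $56$ lies in $N(Y)$ for some large tight set $Y$.}

Suppose not, and let $Y_1,\dots,Y_q$ be the maximal tight sets that have $z$ as a neighbor. If two of them intersected or were adjacent, their union would be another such tight set. So they are disjoint and nonadjacent, and $q\le56$. Each avoids $M$ and has at most 11 vertices. Write $N(Y_i)=\{z,a_i,b_i\}$. Obtain $H'$ by deleting $z$ and all $Y_i$, and adding each missing edge $a_ib_i$ as a short edge. If a nonempty set $X\subseteq V(H')-R$ had at most two neighbors in $H'$, then its union with the $Y_i$ adjacent to it would be a tight set of $H$ with $z$ as a neighbor. This is impossible, so $(H',R)$ is a rooted graph.

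By Menger's theorem, $H$ has three paths from $z$ to $R$ that share only $z$. Stop each at its first vertex in $H'$. The connected graph $H[Y_i\cup\{a_i,b_i\}]$ has a split separating $a_i$ from $b_i$ in which the portion of each of these paths lies on one side. Contract its sides to $a_i$ and $b_i$, for every $i$. We obtain $H'$ together with the vertex $z$, now adjacent to three distinct vertices. Add to $M$ all vertices of $H'$ that are adjacent in $H$ to a deleted vertex. There are at most 112 of these, and at most $1+56\cdot11$ vertices were deleted. So (1)--(3) hold with $k+1$, a contradiction. This proves (i).

We may assume that $V(H)-R$ is a large tight set, since otherwise $G$ has $O(n^2)$ vertices. Let $\mathcal L$ be a maximal family of large tight sets in which any two are nested or disjoint. It contains $V(H)-R$. The {\it children} of $X\in\mathcal L$ are the maximal members properly contained in $X$, and $X$ {\it owns} those of its vertices that lie in no child.

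\noindent(ii) {\it If $X\in\mathcal L$ has $c$ children and owns the set $S$, then $|S|=O(1+c+|S\cap M|)$.}

Let $S'$ consist of the vertices of $S-M$ with no neighbor in a child. Then $|S-S'|\le3c+|S\cap M|$. The edges meeting $S'$ are edges of $G[S\cup N(X)]$. Since $G$ is sparse, at most $(|S|+3)/2$ vertices of $S'$ have degree greater than 56. It remains to show that $S'$ has $O(1)$ other vertices.

Let $z$ be one of them, and take $Y$ from (i). After adding to $Y$ all children of $X$ that it meets, $Y$ is still large and tight, and $z\in N(Y)$. The set $Z=X\cap Y$ is empty or tight, and it omits $z$. If $Z$ is large, then $Z\in\mathcal L$ by maximality, so $Z$ is a child. Otherwise $Z\subseteq S$ and $|Z|\le11$. In both cases each vertex of $Y$ has at most 14 neighbors in $S$, since these lie in $(Z\cap S)\cup N(Y)$.

As $z$ has no neighbor in a child, $Y\not\subseteq X$. Take a component of $Y$ not contained in $X$. It is adjacent to $z$, so there is a path from $Y\cap N(X)$ to $z$ with interior in $Z$. If $Z$ is a child, this interior is empty. Thus $z$ is reached from $N(X)$ by a path of length at most 12 whose later vertices lie in $S$, and in which every vertex but the last has at most 14 neighbors in $S$. There are $O(1)$ such paths. This proves (ii).

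Suppose that $X\in\mathcal L$ is not rich. By Lemma \ref{lem:rim} and (1), $X-M$ is a union of at most $|X\cap M|+1$ rims of $G$, each with at most 11 vertices. Since $X$ is large, it meets $M$, and $|X|\le23|X\cap M|$. So the members that are not rich cover $O(n^2)$ vertices. Together with Lemma \ref{lem:gadget}(1), this shows that $\mathcal L$ has $O(n^2)$ minimal members. Hence $O(n^2)$ members have a sibling. Let $M'$ be the union of $M$, the members that are not rich, and the sets $N(X)$ for all members $X$ with a sibling. Then $|M'|=O(n^2)$.

Call a member {\it plain} if it has exactly one child and owns no vertex of $M'$. There are $O(n^2)$ other members, and by (ii) they own $O(n^2)$ vertices in total. A plain member owns at least one vertex, so it is rich, and by (ii) it owns $O(1)$ vertices.

The plain members form $O(n^2)$ maximal chains $X_0\supset\dots\supset X_{r-1}$, where $X_{i+1}$ denotes the child of $X_i$ and $X_r$ is not plain. We cut each chain into windows, starting with $i=0$ and stopping when $i=r$. Take the least $j$ with $i<j\le r$ such that $(X_i,X_j)$ is productive. Select the unproductive window $(X_i,X_{j-1})$ if $j-1>i$, and continue from $j$. If there is no such $j$, select $(X_i,X_r)$ and stop. The productive windows found in all chains are pairwise separate, so there are $O(n^2)$ of them by Lemma \ref{lem:count}. Hence we select $O(n^2)$ pairwise separate unproductive windows. Their interiors avoid $M'$ and cover all but $O(n^2)$ vertices of $G$.

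Let $(Y_1,Y_1')$ and $(Y_2,Y_2')$ be selected windows. If $Y_2\subseteq Y_1'$, their interiors are nonadjacent by definition. If $Y_1\cap Y_2=\emptyset$, then $Y_1$ and $Y_2$ lie in distinct children of some member, so all neighbors of $Y_1$ in $Y_2$ belong to $M'$. Again the interiors are nonadjacent. Apply Lemma \ref{lem:window} to each selected window. The resulting bands avoid $M$, so by (1) they are bands of $G$. They form the required system. \qed

\begin{lemma}\label{lem:sparse}
If $G$ is sparse, then $G$ has a band system of cost $O(n^2)$.
\end{lemma}

\noindent{\it Proof}. We prove by induction on $|V(G)|$ that the bound of Lemma \ref{lem:core} holds. We may assume that $G$ has a rim on 12 vertices, with common neighbor $y$. Contract its middle edge to obtain $G'$, with a rim $u_1\dots u_{11}$, and declare the edges of $u_3\dots u_9$ short. The contracted edge lies in no 3-cut of $G$, since the other two neighbors of either end are adjacent. So $G'$ is 3-connected. It is sparse, as we may orient the three edges at $u_6$ outward, and $G'^*$ is a minor of $G^*$. Take a band system of $G'$ by induction. We recover $G$, up to isomorphism, by replacing any one of $u_4,\dots,u_8$ with two consecutive rim vertices and making some rim edges between $u_3$ and $u_9$ long.

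If $u_j$ lies in a band and $2\le j\le10$, then its rail contains $u_{j-1}u_ju_{j+1}$, because rails are induced. Hence, for $3\le j\le9$, the only possible rung at $u_j$ is $u_jy$. It follows that no edge of $u_3\dots u_9$ is a rung or one of the two rail edges in (B3). So these edges may be made long. It also follows that if $u_j$ lies in a band and $4\le j\le8$, then $u_jy$ crosses no rung. In this case we double $u_j$ within its band.

Otherwise none of $u_4,\dots,u_8$ lies in a band. Neither does $y$, since a band has at most four neighbors. So $u_6$ is on no rail. We double $u_6$ and make its two copies a new band, with $y$ as one rail. In both cases the cost is unchanged. \qed

By a theorem of Nagamochi and Ibaraki \cite{NI}, every 3-connected graph has a 3-connected spanning subgraph that is a union of three forests. Fix such a subgraph $G_0$ of $G$.

\begin{lemma}\label{lem:bands}
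Some spanning subgraph $G_1$ of $G$ has a band system of cost $O(n^2)$ such that no edge of $E(G)-E(G_1)$ meets a band.
\end{lemma}

\noindent{\it Proof}. Call a vertex {\it big} if it has degree at least four. Let each vertex choose four incident edges, and also the edges to seven big neighbors, in each case choosing all if there are fewer. Add the chosen edges to $G_0$ to obtain $G_1$. This graph is 3-connected and sparse, and it has the same big vertices as $G$. Take a band system from Lemma \ref{lem:sparse}. Both ends of an omitted edge are big, so each has seven big neighbors in $G_1$.

On the other hand, let $x_a$ lie in a band, with neighbors $y_{j_1},\dots,y_{j_r}$ in order on the other rail. For $3\le i\le r-2$, a second rung at $y_{j_i}$ would cross $x_ay_{j_1}$ or $x_ay_{j_r}$ in violation of (B3). So these $y_{j_i}$ have degree three, and $x_a$ has at most six big neighbors. \qed

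\noindent{\it Proof of Theorem} \ref{thm:i3c}. Write the given graph as $G^*$, and take the band system of Lemma \ref{lem:bands}. We cut each band $I$ into fans and strips.

By (B3), each rung crosses at most one other. A {\it cell} is an uncrossed rung or a pair of crossing rungs. The cells can be ordered so that, on each rail, every vertex of an earlier cell is at or before every vertex of a later one. Call a cell {\it inner} if all its vertices lie in $I$. The inner cells are consecutive. At most four other cells are crossing pairs, since each such pair spans its own first or last edge of a rail.

If there are inner cells, let $P',Q'$ be the minimal subpaths of the rails containing their vertices. Every rung at an interior vertex of $P'$ or $Q'$ belongs to an inner cell, and every end of $P'$ or $Q'$ meets an inner cell. So $P'$, $Q'$ and the inner cells form a strip, a fan, or a single edge, which we discard. The vertices of $I$ that lie neither in $P'\cup Q'$ nor in a crossing pair form $O(1)$ subpaths of the rails. Their rungs are uncrossed and go to the ends of the other rail. After deleting at most one vertex, each of these subpaths therefore divides into at most two rims. Every such rim with at least two vertices forms a fan with a rail end as its center.

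Over all bands we obtain $O(n^2)$ fans and strips. They are disjoint, except that several fans may have the same center. By (B2) and (B3), they remain fans and strips when their long edges are subdivided. Let $S$ consist of their corners and the vertices of $G$ in none of them. Then $|S|=O(n^2)$, and every edge of $G$ outside the fans and strips has both ends in $S$. At most $3|S|$ of these edges belong to $G_0$. Moreover, at most $17n^2$ long edges of $G$ lie outside $G_0$, by Lemma \ref{lem:pairs} applied to $G_0$ with any two terminals. So $S$ and the vertices subdividing the remaining long edges span a base graph for $G^*$ with $O(n^2)$ vertices. \qed

\noindent{\it Proof of Corollary} \ref{cor:five}. Apply Lemma \ref{lem:bands} with all edges short. It suffices to show that there are no bands. Suppose that $x_a$ lies in a band. It has at least three rungs. Let $y_i$ and $y_j$ be its first and last neighbors on the other rail, and let $y_b$ be another. Then $y_b$ lies in the band and has at least two further rungs, each crossing $x_ay_i$ or $x_ay_j$. By (B3), these are exactly $x_{a-1}y_b$ and $x_{a+1}y_b$, and $i=b-1$, $j=b+1$. So $x_a$ and $y_b$ are twins of degree five, a contradiction. For the last assertion, note that $K_6$ is the only 5-connected graph with twins of degree five. \qed

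\section{Proving Theorem \ref{thm:main}}

We use two results of Ding \cite[Lemmas 2.1 and 6.1]{D}.

\begin{lemma}[Ding]\label{lem:ding}
Let $\mathcal D_n'$ consist of the members of $\mathcal D_n$ that are internally $3$-connected or equal to $K_{2,3}$. Then $\mathcal D_n\subseteq(\mathcal P\cup\mathcal D_n')^n$. Moreover, every graph in $\mathcal P$ is $K_{2,5}$-free.
\end{lemma}

For $r\ge3$, define a graph $W_r$ as follows. A {\it vane} is a $3\times r$ grid, with rows $a_1\dots a_r$, $b_1\dots b_r$, $c_1\dots c_r$ in this order, together with the edge $a_rc_r$. Arrange $r$ disjoint vanes cyclically. Join the vertex $c_1$ of each to the vertex $a_1$ of the next, and join a new vertex to every $b_1$. This is a plane tree without vertices of degree two together with a cycle through its leaves in order, so it is 3-connected. The construction and the next argument are adapted from \cite{F}.

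\begin{lemma}\label{lem:mill}
$W_r$ is $K_{2,14r}$-free.
\end{lemma}

\noindent{\it Proof}. Let $(A,B)$ be a model and put $Z=N(A)\cap N(B)$. We may assume that neither $A$ nor $B$ lies within one outer row of a vane, since then $|Z|\le r+2$. Extend the model to a split. By planarity, at most two edges of the outer cycle join its two sides. So in all but at most two vanes, the path $a_1\dots a_rc_r\dots c_1$ avoids $A$ or avoids $B$.

Consider a vane in which this path avoids $B$, say. Then $B$ meets the middle row in a subpath, possibly empty, and that row contains at most two vertices of $Z$. If $a_j\in Z$ and $j>1$, then $b_j\in B$. If there were three such indices $j$, the middle vertex would have a neighbor in $A$, and $A$ would be confined to the part of the row between the other two. So each outer row contains at most three vertices of $Z$. Altogether $|Z|\le6r+8(r-2)+1<14r$. \qed

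\noindent{\it Proof of Theorem} \ref{thm:main}. Part (1) follows from Lemma \ref{lem:ding} and Theorem \ref{thm:i3c}, where we take $C\ge5$ to include $K_{2,3}$.

For (2), we may assume $n\ge70$. Put $r=5\lfloor n/70\rfloor$. By Lemma \ref{lem:mill}, $W_r\in\mathcal D_n$. A 3-connected minor of a 2-sum is a minor of one of its summands, so some graph $G\in\mathcal P\cup\mathcal A_m$ has a $W_r$-minor. Now $W_r$ contains $r^2/5$ disjoint $3\times5$ grids, each with a $K_{2,5}$-minor. By Lemma \ref{lem:ding}, $G\notin\mathcal P$, and deleting the vertices of its base graph leaves a $K_{2,5}$-free graph. Hence $m\ge r^2/5=5\lfloor n/70\rfloor^2$. \qed

\end{document}
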